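# A 2/3-Approximation for Finite-Horizon Bayesian Bandits

Claude

*Autonomous unpublished manuscript*

## Abstract

In the finite-horizon Bayesian bandit problem, a player has $T$ pulls to spend on independent arms, each a known Markov chain whose expected rewards form a martingale. Guha and Munagala showed how to obtain half of the optimal expected reward in polynomial time, and that their linear programming relaxation cannot certify more. Even the stronger, time-indexed relaxation cannot certify more than $1-1/e$.

We give a deterministic polynomial-time index policy that obtains $2/3$ of the optimum on every instance, which passes both limits. The index is a Gittins index with one extra action: committing to the arm for a lump-sum fee. The analysis compares the policy directly with the optimal adaptive policy, by bounding what the optimum loses when one block of pulls is moved to the front. The ratio $2/3$ is exact for this policy. The guarantee extends to every log-concave discount sequence, and hence to every bounded random horizon with a nondecreasing hazard rate.

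## 1 Introduction

The value of an experiment depends on how much time is left to use its result. Under geometric discounting, the time left always looks the same. This is why the Bayesian multi-armed bandit (MAB) problem has an exact solution in that case: compute the Gittins index of each arm separately, and pull the arm whose index is largest [7].

Many applications have a deadline instead. A clinical trial enrolls a fixed number of patients, and an advertising campaign ends on a fixed date. An experiment that is worthwhile today may then be useless next week, so pulling one arm changes the value of all the others. The finite-horizon problem goes back to Robbins [16] and to Bradt, Johnson and Karlin [2]. Dynamic programming solves it, but takes time exponential in the number of arms.

It is therefore natural to ask what fraction of the optimal reward can be guaranteed in polynomial time. For general arms, the best guarantee we know of in the literature is $1/2$, due to Guha and Munagala [12]; see also [13]. Their policy rounds a linear program in which the limit on pulls only has to hold in expectation. They also show that this program can overestimate the optimum by a factor approaching $2$.

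One can strengthen the program by imposing a separate constraint in each round. However, the stronger program can still overestimate by a factor approaching $e/(e-1)$, as we recall in Section 5. This leaves two questions. Can the ratio $1/2$ be improved? And can an efficient policy pass the ratio $1-1/e\approx 0.632$, beyond which these relaxations prove nothing? We answer both affirmatively.

### Our Results

We define a deterministic policy, the *commit index policy* **CI**. We make no assumption on the number of arms, the number of outcomes of a pull, the range of the nonnegative rewards, or the shape of the Markov chains.

**Theorem 1.** *On every finite-horizon MAB instance with martingale rewards, **CI** obtains at least $2/3$ of the expected reward of the optimal adaptive policy. It runs in time polynomial in $T$ and the size of the Markov chains. The constant $2/3$ is tight for **CI**.*

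A deadline is a special case of a discount sequence, in which the reward of round $t$ has weight $w_t$. The guarantee holds whenever the ratios $w_{t+1}/w_t$ are nonincreasing. This includes geometric discounting with a deadline, as well as linearly decaying weights.

**Theorem 2.** *For every finite, nonincreasing, log-concave discount sequence, **CI** is a polynomial-time $2/3$-approximation.*

We prove both guarantees together in Section 3. The policy works in phases. In each phase it finds the largest index $p$ and plays the corresponding arm for a random number of rounds. We compare the reward of the phase with the resulting drop in the optimal value.

For a plain horizon $T$, the comparison is roughly as follows. A short phase earns $p$ per round, and lowers the optimum by at most $3p/2$ per round. A phase that commits earns $pT/2$ and uses up the entire optimum, which is at most $3pT/4$. The commitment fee is chosen to make these two ratios equal.

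The difficulty is that the length of a phase depends on the outcomes of the arm being played, and the optimal policy may use that same arm at arbitrary times. We handle this with a charging lemma for random weights. We apply it twice, with different information revealed in advance.

Section 4 gives the instances on which **CI** obtains only $2/3+o(1)$ of the optimum. We do not determine the best ratio achievable by arbitrary polynomial-time policies.

### Related Work

The index theorem is due to Gittins and Jones [7], who proved it by interchanging blocks of pulls. Whittle [19] gave a proof using a retirement option, and Weber [18] gave one using fair charges per pull. Our argument uses both interchange and charges. Berry and Fristedt [1] study general discount sequences and the failure of the index theorem for them. Arms with an additional stopping action were studied by Glazebrook [8].

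Guha and Munagala [11] introduced LP rounding for Bayesian bandits. Building on their work, Farias and Madan [4] obtained the ratio $1/8$ for the finite horizon, and the ratio $1/2$ followed [12, 13]. The policies in [4, 12] never return to an abandoned arm and allow several pulls per round; ours has neither property. Goel, Khanna and Null [9] proposed a ratio index with constant-factor guarantees, although the arXiv version of their paper was later withdrawn (see [10]). Without the martingale assumption, Ma [15] obtains $4/27$.

In budgeted learning, only the arm selected at the end earns a reward. For that objective, Guha [10] recently obtained the ratio $0.43$ in general, and a ratio approaching $1-1/e$ in an asymptotic regime. The Lagrangians in [10, 12] lead to a single-arm recursion with the options of quitting, selecting and playing. Our index is defined by a discounted recursion of the same form.

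Frazier, Kempe, Kleinberg and Kleinberg [5] use the martingale property to compare optimal rewards under different discount factors. Our tight instances are a variant of their "diamonds in the rough."

A separate literature bounds the regret of Gittins-type rules over finite horizons [6, 14]. Sellke and Valiant [17] compare Thompson sampling with the Bayes-optimal policy through a one-step Bellman estimate. Their objective is the number of pulls of suboptimal arms, whereas ours is the reward.

## 2 Preliminaries

### 2.1 Multi-armed Bandits

There are $n$ independent arms. Each is a finite Markov chain, given explicitly with rational data, that moves only when it is pulled. Pulling an arm in state $u$ yields expected reward $\mu(u)\ge 0$, and moves the arm to state $v$ with probability $P(u,v)$. The new state is observed.

For a function $G$ on states, write $PG(u)=\sum_v P(u,v)G(v)$. We assume the *martingale property*
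$$P\mu=\mu .$$
It holds whenever states are posterior distributions and $\mu$ is the posterior mean.

It is convenient to draw the trajectory $X_{i,0},X_{i,1},\dots$ of each arm $i$ in advance. We call it the arm's *tape*. The $k$-th pull of arm $i$ earns $\mu(X_{i,k-1})$ and reveals $X_{i,k}$.

The following standard identity says that only the total weight placed on a tape matters. The same principle underlies the truncation argument of [12].

**Lemma 3.** *Let $(X_k)$ be the tape of one arm, and let $M=\lim_k\mu(X_k)$. Let $\alpha_k\ge0$ be determined by $X_0,\dots,X_k$. Then*
$$\mathbb E\Big[\sum_k\alpha_k\,\mu(X_k)\Big]=\mathbb E\Big[M\sum_k\alpha_k\Big].$$

*Proof.* The martingale $\mu(X_k)$ is bounded, so $M$ exists and $\mu(X_k)=\mathbb E[M\mid X_0,\dots,X_k]$. Hence $\mathbb E[\alpha_k\mu(X_k)]=\mathbb E[\alpha_kM]$. Now sum over $k$. ∎

### 2.2 Discount Sequences

**Definition 4.** A *discount sequence* is a vector $w$ with $w_1\ge\dots\ge w_T>0$. We set $w_t=0$ for $t>T$. The sequence is *log-concave* if $w_{t+1}/w_t$ is nonincreasing for $1\le t\le T$.

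The plain horizon is $w=(1,\dots,1)$. If the game ends after a random round $H$ that is independent of the arms, then $w_t=\Pr[H\ge t]$. In that case, log-concavity says that $H$ has a nondecreasing hazard rate.

Fix a log-concave sequence, scaled so that $w_1=1$. Define
$$W_t=\sum_{j\ge t}w_j,\qquad h=W_1,\qquad \gamma=1-\frac1h,\qquad D_t=w_t-\frac{W_t}{h}.$$
The geometric sequence with ratio $\gamma$ has the same first term and the same total as $w$. The numbers $D_t$ would all vanish for that sequence, so they measure how far $w$ is from being geometric.

**Lemma 5.** *The following hold.*

1. *For all $t$, we have $0\le D_t\le1$ and $W_t\le h\gamma^{t-1}$.*
2. *We have $D_1=0$, and $D_{t+1}-D_t\le 1/h$ for all $t$.*
3. *For every $y>0$, the set $\{t:D_t>y\}$ is a (possibly empty) interval of $\{1,\dots,T\}$.*

The policy uses the parameters
$$\sigma=\frac1h\sum_tD_t,\qquad \kappa=\frac1{1+2\sigma},\qquad K=1+\kappa(h-1).$$
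Since $0<\kappa\le1$ and $h\ge1$, we have $\max\{1,\kappa h\}\le K\le h$. For the plain horizon, $h=T$, $\kappa=T/(2T-1)$, and $T/2<K<T/2+1$.

Let $d(N)$ be the sum of the $N$ largest among $D_1,\dots,D_T$. Define
$$c(N)=h(1-\gamma^N),\qquad \Lambda(N)=\frac1h\sum_{t\le N}W_t+\kappa\,d(N),$$
with the conventions $\gamma^0=1$ and $\gamma^\infty=0$. In the analysis, $c$ and $K$ will measure what a phase earns, and $\Lambda$ will measure what it costs the optimum.

**Lemma 6.** *We have $\Lambda(N)\le\frac32\,c(N)$ for $1\le N\le T$, and $\Lambda(T)\le\frac32K$.*

Lemmas 5 and 6 concern only the sequence $w$. They are proved in Appendix A.

### 2.3 Approximation Framework

A *policy* chooses an arm $i_t$ in each round $t$, based on the history so far. Let $r_t$ be the value of $\mu$ at the state in which that arm is pulled. The policy's reward is $\mathbb E[\sum_tw_tr_t]$.

For a vector $\mathbf s=(s_1,\dots,s_n)$ of initial states, let $\mathrm{OPT}(\mathbf s,w)$ be the largest reward of any policy. It is attained by a deterministic policy. A policy is an *$\alpha$-approximation* if its reward is at least $\alpha\cdot\mathrm{OPT}(\mathbf s,w)$ on every instance.

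We write $w^{>N}=(w_{N+1},\dots,w_T)$, without rescaling. This sequence is again log-concave. For the empty sequence, the optimum is $0$.

## 3 Lower Bound: The Commit Index Policy

Consider a game with a single arm, discount factor $\gamma$, and a price $p\ge0$. In each state, the player has three options. She may *stop* and receive nothing more. She may *continue*, paying $p$ for one pull. Or she may *commit*, paying $pK$ once to keep the arm forever, which is worth $h\mu(u)$ by the martingale property. The value $F_p$ of this game is the unique solution of
$$F_p(u)=\max\big\{\,0,\quad \mu(u)-p+\gamma PF_p(u),\quad h\mu(u)-pK\,\big\}.\tag{1}$$

**Definition 7.** The *commit index* of a state $u$ is $\nu(u)=\min\{p\ge0:F_p(u)=0\}$.

Without the third option, $\nu$ would be the Gittins index for the discount factor $\gamma$. The following routine properties are proved in Appendix A.

**Lemma 8.** *The functions $F_p$ and $\nu$ are well defined and computable in polynomial time. Moreover:*

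1. *$0\le F_p\le h\mu$.*
2. *$F_p(u)=0$ for all $p\ge\nu(u)$.*
3. *For $p=\nu(u)$, continuing or committing attains the maximum in (1) at $u$.*

**Definition 9.** The policy **CI** repeats the following *phase* until no rounds remain.

1. Scale the remaining discount sequence to have first term $1$. Compute its parameters $h,\gamma,K$ and the index of each arm's current state.
2. Let $a$ be an arm of largest index, and let $p$ be that index. Keep $p,h,\gamma,K$ fixed during the phase.
3. At each successive state of arm $a$, take an option attaining the maximum in (1). Break ties in the order commit, continue, stop. To continue, pull $a$ once. To commit, pull $a$ in all remaining rounds. To stop, end the phase.

By Lemma 8(3), every phase makes at least one pull. So there are at most $T$ phases, and the running time is polynomial.

We analyze the first phase, with $w_1=1$. Let $N\in\{1,\dots,T\}$ be its length, $R$ its expected weighted reward, and $\mathbf s'$ the vector of states at its end. The main step is the following lemma.

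**Lemma 10.** $\ \mathrm{OPT}(\mathbf s,w)\le\frac32R+\mathbb E\big[\mathrm{OPT}(\mathbf s',w^{>N})\big].$

To prove it, we express both the reward of the phase and the loss of the optimum in units of $p$. Write $F=F_p$ and $X_k=X_{a,k}$.

Apply the rule of Step 3 along the entire tape of $a$, ignoring the horizon. Let $J\in\{0,1,\dots,\infty\}$ be the first $k$ such that the option taken at $X_k$ is not "continue." Let $\mathcal C$ be the event that $J<\infty$ and this option is "commit." Then $N=T$ on $\mathcal C$, and $N=\min\{J,T\}$ otherwise. In particular,
$$\text{the event }\{N>k\}\text{ is determined by }X_0,\dots,X_k.\tag{2}$$
The total discounted payment in the single-arm game is $pB$, where
$$B=c(J)+\gamma^JK\cdot\mathbf 1_{\mathcal C}.$$

**Lemma 11.** $\ R\ge p\,\mathbb E[B]$.

**Lemma 12.** $\ \mathrm{OPT}(\mathbf s,w)-\mathbb E\big[\mathrm{OPT}(\mathbf s',w^{>N})\big]\le p\,\mathbb E[\Lambda(N)]$.

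*Proof of Lemma 10.* On $\mathcal C$, we have $N=T$ and $B=(1-\gamma^J)h+\gamma^JK\ge K$. Outside $\mathcal C$, we have $B=c(J)\ge c(N)$. In both cases, Lemma 6 gives $\Lambda(N)\le\frac32B$. The claim now follows from Lemmas 11 and 12. ∎

*Proof of Theorem 2.* We use induction on $T$, the case $T=0$ being trivial. After its first phase, **CI** behaves as it would on the instance $(\mathbf s',w^{>N})$, which is shorter. By the induction hypothesis and Lemma 10, its reward is at least
$$R+\tfrac23\,\mathbb E\big[\mathrm{OPT}(\mathbf s',w^{>N})\big]\ \ge\ \tfrac23\,\mathrm{OPT}(\mathbf s,w).\qquad∎$$

Taking $w=(1,\dots,1)$ gives the guarantee in Theorem 1. It remains to prove Lemmas 11 and 12.

### 3.1 The Reward of a Phase

*Proof of Lemma 11.* We have $F(X_0)=0$, and each option taken attains the maximum in (1). Since $F$ is bounded and $\gamma<1$, unrolling (1) gives
$$0=\mathbb E\Big[\sum_{k<J}\gamma^k\big(\mu(X_k)-p\big)+\mathbf 1_{\mathcal C}\,\gamma^J\big(h\mu(X_J)-pK\big)\Big].$$
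The coefficient of $\mu(X_k)$ here is determined by $X_0,\dots,X_k$. These coefficients sum to $A=c(J)+h\gamma^J\mathbf 1_{\mathcal C}$, which is at most $h$. By Lemma 3,
$$p\,\mathbb E[B]=\mathbb E[MA].$$
In the actual phase, $\mu(X_k)$ has coefficient $w_{k+1}\mathbf 1\{N>k\}$. By (2) and Lemma 3,
$$R=\mathbb E\big[M\,(h-W_{N+1})\big].$$
Since $M\ge0$, it suffices to show that $h-W_{N+1}\ge A$ on every tape. If $N=T$, the left side equals $h$. If $N<T$, the rule stopped at $J=N$, so $A=h-h\gamma^N$, and Lemma 5(1) gives $W_{N+1}\le h\gamma^N$. ∎

### 3.2 A Charging Lemma

Because $p$ is the largest index, $F(s_i)=0$ for every arm $i$. We now turn this into a bound on the rewards of an arbitrary policy under random weights. For $0\le\omega\le\Omega$, define the *charge*
$$L(\omega,\Omega)=\frac\Omega h+\kappa\Big(\omega-\frac\Omega h\Big)^+.$$
Here $\omega$ will be the weight of the current pull, and $\Omega$ a bound on the total weight from this pull onward.

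**Lemma 13.** *Run a deterministic policy from $\mathbf s$, and fix a set $I$ of arms. Let $\mathcal G_t$ be generated by the history before round $t$ and the complete tapes of all arms outside $I$. Let $\omega_t$ and $\Omega_t$ be bounded, nonnegative and $\mathcal G_t$-measurable. Suppose that, for all $t\le T$,*
$$\omega_t\le\Omega_t-\Omega_{t+1},\qquad\text{and}\qquad\omega_t=0\ \text{ whenever } i_t\notin I.$$
*Then*
$$\mathbb E\Big[\sum_{t\le T}\omega_tr_t\Big]\le p\;\mathbb E\Big[\sum_{t\le T:\ i_t\in I}L(\omega_t,\Omega_t)\Big].$$

*Proof.* We first show that, for every state $u$ and all $0\le\omega\le\Omega$,
$$\omega\mu(u)+\frac{\Omega-\omega}{h}\,PF(u)\ \le\ \frac\Omega h\,F(u)+p\,L(\omega,\Omega).\tag{3}$$
Both sides are positively homogeneous in $(\omega,\Omega)$, so we may take $\Omega=h$. The claim becomes
$$\omega\mu(u)+\Big(1-\frac\omega h\Big)PF(u)\le F(u)+p\big(1+\kappa(\omega-1)^+\big)\qquad(0\le\omega\le h).$$
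For $\omega=1$, this says that $F(u)$ is at least the value of continuing. For $\omega=h$, it says that $F(u)$ is at least the value of committing. Both sides are affine on $[1,h]$, so the claim holds there.

On $[0,1]$, the right side is constant. The left side is nondecreasing in $\omega$, because $PF\le hP\mu=h\mu$. This proves (3).

Now let $s_{i,t}$ be the state of arm $i$ before round $t$, and define
$$\Phi_t=\frac{\Omega_t}{h}\sum_{i\in I}F(s_{i,t}).$$
Then $\Phi_1=0$ and $\Phi_{T+1}\ge0$.

If $i_t\notin I$, then $\Phi_{t+1}\le\Phi_t$ and $\omega_t=0$. Suppose instead that $i_t\in I$ is pulled in state $u$. The tapes are independent, so the arm's next state has law $P(u,\cdot)$ given $\mathcal G_t$. Using $F\ge0$, $\Omega_{t+1}\le\Omega_t-\omega_t$ and (3), we obtain
$$\omega_tr_t+\mathbb E[\Phi_{t+1}\mid\mathcal G_t]\le\Phi_t+p\,L(\omega_t,\Omega_t).$$
Taking expectations and summing over $t$ proves the lemma. ∎

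### 3.3 The Loss of the Optimum

*Proof of Lemma 12.* Let $\pi$ be a deterministic optimal policy for $(\mathbf s,w)$, run on the same tapes as **CI**. In this proof, $i_t$ and $r_t$ refer to $\pi$.

Call round $t\le T$ *shared* if, in that round, $\pi$ pulls arm $a$ for the $k$-th time, for some $k\le N$. These are the pulls of $\pi$ that the phase has already made. Let
$$m_t=N-\#\{\text{shared rounds before }t\}\ \ge 0 .$$
If $t$ is the $j$-th unshared round, then $t+m_t=N+j$. There are at least $T-N$ unshared rounds. Therefore,
$$t\mapsto t+m_t\ \text{ maps the unshared rounds bijectively onto }\{N+1,\dots,T'\}\text{ for some }T'\ge T.\tag{4}$$

**Step 1: a policy for the remaining rounds.** After the phase, simulate $\pi$ from its beginning. In a shared round, give $\pi$ the outcome recorded during the phase, and make no pull. In an unshared round, make the pull that $\pi$ requests. End when the horizon is reached.

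Each actual pull finds its arm in the same state as in the simulation. For arm $a$, this holds because its unshared pulls come only after all $N$ shared ones. By (2), $N$ is a stopping time. So, given the history of the phase, the unread parts of the tapes are independent chains started at $\mathbf s'$. The simulation is thus a valid policy for $(\mathbf s',w^{>N})$.

It executes the unshared round $t$ in actual round $t+m_t$, unless that round lies beyond $T$, in which case $w_{t+m_t}=0$. Hence
$$\mathrm{OPT}(\mathbf s,w)-\mathbb E\big[\mathrm{OPT}(\mathbf s',w^{>N})\big]\le\mathbb E\Big[\sum_{t\text{ shared}}w_tr_t\Big]+\mathbb E\Big[\sum_{t\text{ unshared}}(w_t-w_{t+m_t})\,r_t\Big].\tag{5}$$

**Step 2: charging the shared rounds.** Apply Lemma 13 with
$$I=\{a\},\qquad\omega_t=w_t\,\mathbf 1\{t\text{ is shared}\},\qquad\Omega_t=W_t\,\mathbf 1\{m_t>0\}.$$
If $\pi$ has pulled $a$ exactly $k$ times before round $t$, then $m_t>0$ if and only if $N>k$. By (2), this is determined by the history of $\pi$. Round $t$ is shared if and only if $i_t=a$ and $m_t>0$. So $\omega_t$ and $\Omega_t$ are $\mathcal G_t$-measurable. Since $m_t$ is nonincreasing, we also have $\omega_t\le\Omega_t-\Omega_{t+1}$.

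An unshared pull of $a$ has $m_t=0$ and is charged nothing. A shared round is charged
$$L(w_t,W_t)=\frac{W_t}{h}+\kappa D_t.\tag{6}$$

**Step 3: charging the unshared rounds.** Unshared pulls of $a$ have $m_t=0$, so they contribute nothing to (5). For the remaining pulls, apply Lemma 13 with
$$I=\{i:i\ne a\},\qquad\omega_t=(w_t-w_{t+m_t})\,\mathbf 1\{i_t\ne a\},\qquad\Omega_t=W_t-W_{t+m_t}.$$
This time $\mathcal G_t$ contains the entire tape of $a$, so it determines $N$ and $m_t$.

In an unshared round, $m_{t+1}=m_t$, so $\Omega_t-\Omega_{t+1}=w_t-w_{t+m_t}$. In a shared round, $m_{t+1}=m_t-1$, so $\Omega_t-\Omega_{t+1}=w_t$. The hypotheses of the lemma therefore hold. An unshared round is charged
$$\frac{W_t-W_{t+m_t}}{h}+\kappa\,(D_t-D_{t+m_t})^+,\tag{7}$$
and this expression is zero when $i_t=a$.

**Step 4: adding the charges.** It remains to show that, for every realization of the tapes, the charges (6) and (7) sum to at most $\Lambda(N)$. By (4), the terms involving $W$ sum to
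$$\frac1h\Big(\sum_{t\le T}W_t-\sum_{t>N}W_t\Big)=\frac1h\sum_{t\le N}W_t.$$
For the terms involving $D$, let $E_y=\{t:D_t>y\}$. Call $t\in E_y$ *lost at level $y$* if $t$ is shared, or if $t$ is unshared and $t+m_t\notin E_y$. Then
$$\sum_{t\text{ shared}}D_t+\sum_{t\text{ unshared}}(D_t-D_{t+m_t})^+=\int_0^\infty\#\{t:t\text{ is lost at level }y\}\,dy.$$

We claim that at most $N$ rounds are lost at any level. Suppose that $E_y$ is nonempty, and let $\ell\le T$ be its largest element. By (4), at least $\ell-N$ unshared rounds satisfy $t+m_t\le\ell$, and all of them lie in $\{1,\dots,\ell\}$. None of them is lost: if such a $t$ lies in $E_y$, then so does $t+m_t$, because $E_y$ is an interval by Lemma 5(3). This leaves at most $N$ rounds of $\{1,\dots,\ell\}$, as claimed.

The integral is therefore at most
$$\int_0^\infty\min\{N,|E_y|\}\,dy=d(N).$$
So the total charge is at most $\Lambda(N)$, and the right side of (5) is at most $p\,\mathbb E[\Lambda(N)]$. ∎

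## 4 Upper Bound: Committing Too Early

We now show that the ratio $2/3$ is exact for **CI**, already for the plain horizon. As in the diamonds-in-the-rough instances of [5], there is one safe arm and a supply of arms that are very rarely excellent. Here, trying a risky arm costs almost nothing compared with pulling the safe one.

**Definition 14.** For $T\ge2$, the instance $\mathcal I_T$ has horizon $T$ and the following arms.

1. One *safe* arm has constant reward $1+2/T$.
2. Each of $T$ *risky* arms has an unknown constant reward, revealed by its first pull. This reward is $T$ with probability $1/T^2$, and $T/(T+1)$ otherwise. Its mean is $1$.

**Proposition 15.** *On $\mathcal I_T$, the policy **CI** earns $T+2$, while the optimum is at least $\frac32T-O(1)$.*

*Proof.* Recall that $h=T$ and $T<2K<T+2$. Consider the price $2$.

At the low revealed state of a risky arm, the value $0$ solves (1). At the high revealed state, $F_2\le T^2$ by Lemma 8(1). For an untried risky arm, committing is therefore worth $T-2K<0$, and continuing is worth at most $1-2+\gamma<0$. So its index is at most $2$.

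For the safe arm, committing at price $2$ is worth $T+2-2K>0$. So its index $p$ exceeds $2$, and **CI** selects it. At price $p$, continuing is worth $1+2/T-p<0$. By Lemma 8(3), the policy commits, and it earns $T+2$.

Another policy tries fresh risky arms until it finds a high one, and then stays with that arm. Its expected reward in round $t$ is
$$1+(T-1)\Big(1-(1-T^{-2})^{t-1}\Big)=1+\frac{t-1}{T}-O\Big(\frac1T\Big).$$
Summing over $t\le T$ gives $\frac32T-O(1)$. ∎

This completes the proof of Theorem 1.

## 5 Comparison with Linear Relaxations

The *time-indexed relaxation* chooses a separate randomized policy for each arm. That policy decides in each round, from the arm's own history, whether to pull it. The only joint constraint is that the expected number of pulls in each round is at most $1$.

Let $\mathrm{LP}$ be its optimal value. By duality, this is also the Lagrangian bound with one price per round; see, for example, Brown and Smith [3]. The relaxation in [12] constrains only the expected total number of pulls, so its value is at least $\mathrm{LP}$.

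The following standard example shows that Theorem 1 cannot be proved by comparing a policy with any of these bounds.

**Proposition 16.** *There are finite-horizon instances with $\mathrm{OPT}\le(1-1/e+o(1))\cdot\mathrm{LP}$.*

*Proof.* Take $n$ arms and $T=n^2$. Each arm has an unknown constant reward, which is $1$ with probability $1/n$ and $0$ otherwise. Even a player who knows all rewards earns only $T(1-(1-1/n)^n)$.

In the relaxation, pull arm $i$ in round $i$. If its reward is $1$, pull it again in every round after round $n$. The expected number of pulls is exactly $1$ in each round, and the expected reward is at least $T-n$. Now let $n\to\infty$. ∎

## 6 Conclusions

Adding a commitment option to the Gittins index yields a $2/3$-approximation for Bayesian bandits with a deadline, and more generally under log-concave discounting. The comparison with the optimum is direct, which lets it pass the limit of the standard relaxations.

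The best ratio achievable in polynomial time for general martingale arms remains open. Proposition 15 limits only our policy. In particular, we do not know whether this general model admits an approximation scheme.

The proof uses log-concavity in two ways: to compare $w$ with a geometric sequence, and to ensure that the level sets of $D$ are intervals. Both can fail for other discount sequences, and we do not know whether the same ratio is achievable for all of them. It would also be interesting to extend the interchange argument to several pulls per round.

## Appendix A: Missing Proofs

*Proof of Lemma 5.* By log-concavity, $w_{t+k}/w_t$ is nonincreasing in $t\le T$ for every $k\ge0$. Summing over $k$ gives $W_t/w_t\le W_1/w_1=h$. Hence $0\le D_t\le w_t\le1$. It also follows that $W_{t+1}=W_t-w_t\le\gamma W_t$, which proves part 1.

Clearly $D_1=0$, and $D_t=0$ for $t>T$. For $t\le T$,
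$$D_{t+1}-D_t=w_t\Big(\frac{w_{t+1}}{w_t}-\gamma\Big).$$
This is at most $1-\gamma=1/h$, which proves part 2. The factor in parentheses is nonincreasing in $t$. So $D$ is first nondecreasing and then nonincreasing, which proves part 3. ∎

*Proof of Lemma 6.* We have $d(T)=h\sigma$ and $\frac1h\sum_tW_t=h(1-\sigma)$. Therefore
$$\Lambda(T)=h(1-\sigma+\kappa\sigma)=\kappa h\,(1+2\sigma-2\sigma^2)\le\tfrac32\,\kappa h\le\tfrac32K.$$
We also note that $\sum_tW_t\ge\sum_tw_tW_t\ge h^2/2$, so $\sigma\le1/2$.

Now fix $N$. By Lemma 5(1), $\frac1h\sum_{t\le N}W_t\le c(N)$. So it suffices to prove $\kappa\,d(N)\le c(N)/2$. Put $x=N/h$ and $\delta=d(N)/N\in[0,1]$. The required inequality reads
$$\delta\cdot\frac{x}{1-\gamma^N}\le\frac12+\sigma.\tag{8}$$
We use $\gamma^N\le e^{-x}$ and the elementary bounds
$$\frac{x}{1-e^{-x}}\le1+x,\qquad\frac{x}{1-e^{-x}}=\frac x2+\frac x2\coth\frac x2\le1+\frac x2+\frac{x^2}{12}.\tag{9}$$

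*Case 1: $\delta<x/2$.* We have $\delta x=d(N)/h\le\sigma$. Hence $2\delta^2\le\delta x\le1/2$, and so $\delta\le1/2$. By (9), the left side of (8) is at most $\delta+\delta x\le\frac12+\sigma$.

*Case 2: $\delta\ge x/2$.* Sort the values $D_t$ as $D^*_1\ge D^*_2\ge\cdots$, padded with zeros. By Lemma 5(2), the sequence $D$ climbs from $0$ to its maximum in steps of at most $1/h$. So consecutive sorted values differ by at most $1/h$.

Let $y=D^*_N$. Averaging the bounds $D^*_{N-k}\le y+k/h$ over $0\le k<N$ gives $\delta\le y+\frac{N-1}{2h}$. Equivalently,
$$y-\frac1{2h}\ \ge\ \delta-\frac x2\ \ge\ 0.$$
We also have $D^*_{N+k}\ge(y-k/h)^+$ for all $k\ge1$. For $z\ge0$, the sum $\sum_{k\ge1}(z-k)^+$ is the linear interpolation of the convex function $z(z-1)/2$ between integers, and is therefore at least that function. Taking $z=hy$, we get
$$\sigma\ \ge\ \delta x+\frac y2\Big(y-\frac1h\Big)\ =\ \delta x+\frac12\Big(y-\frac1{2h}\Big)^2-\frac1{8h^2}\ \ge\ \delta x+\frac12\Big(\delta-\frac x2\Big)^2-\frac1{8h^2}.$$
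Since $\delta\le1$ and $x\ge1/h$, it follows that
$$\frac12+\sigma\ \ge\ \frac{1+\delta^2}{2}+\frac{\delta x}{2}+\frac{x^2-h^{-2}}{8}\ \ge\ \delta\Big(1+\frac x2+\frac{x^2-h^{-2}}{8}\Big).$$
If $N=1$, the left side of (8) equals $\delta$, so (8) holds. If $N\ge2$, then $(x^2-h^{-2})/8\ge3x^2/32\ge x^2/12$, and (8) follows from (9). ∎

*Proof of Lemma 8.* Let $\Gamma_p$ be the operator on the right side of (1). It is monotone, and it is a $\gamma$-contraction in the maximum norm. So it has a unique fixed point $F_p$.

Since $\mu+\gamma P(h\mu)=h\mu$, the operator maps the set $\{G:0\le G\le h\mu\}$ into itself. This proves part 1.

The operator is nonincreasing and uniformly Lipschitz in $p$, so $F_p$ is nonincreasing and continuous in $p$. Also, $F_p\equiv0$ for $p\ge h\max_u\mu(u)$. Hence $\nu$ is well defined, and part 2 holds.

For part 3, let $g(p)$ be the larger of the last two terms of (1) at $u$. Then $g$ is continuous and $g(\nu(u))\le0$. If $\nu(u)>0$, then $g(p)>0$ for all $p<\nu(u)$, so $g(\nu(u))=0$. If $\nu(u)=0$, the same conclusion follows from $g(0)\ge h\mu(u)\ge0$.

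Finally, iterating $\Gamma_p$ shows that every $G$ with $G\ge\Gamma_pG$ satisfies $G\ge F_p$. The condition $G\ge\Gamma_pG$ is the system
$$G\ge0,\qquad G\ge\mu-p+\gamma PG,\qquad G\ge h\mu-pK,$$
which is linear in $(p,G)$. Minimizing $p\ge0$ subject to this system and $G(u)=0$ gives $\nu(u)$. For a fixed rational $p$, minimizing $\sum_vG(v)$ subject to the system gives $F_p$. Both are linear programs of polynomial size. ∎
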